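\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The oracle property without an angle condition]{The oracle property in additive regression without an angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of a H\"older function $f_1$ in the random design model $Y=f_1(X_1)+f_2(X_2)+\epsilon$. Results stating that $f_1$ can be estimated as if $f_2$ were known have so far relied on a lower bound for the joint design density or, more generally, on a positive angle between the component spaces. We show that this assumption can be dropped, and we determine what replaces it. To each design we attach a number, its splitting number, and we prove that the pointwise oracle rate is attained whenever this number is bounded. For real-valued $X_1$, boundedness is also necessary, over every class of designs which is invariant under recoding of the covariates. In particular, Stone's rate for an additive component holds as soon as the joint density is bounded from above and the density of that one covariate is bounded from below. For multivariate $X_1$, we recover the constant of the oracle as well. Finally, we find the minimax rates under an $L^r$-bound on the density of the design with respect to the product of its marginals. They show that the Hilbert-Schmidt condition $r=2$ is the exact threshold for the oracle rate.
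\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the regression model
\begin{equation}\label{eq:model}
Y=f_1(X_1)+f_2(X_2)+\epsilon,
\end{equation}
in which $f_1$ is a smooth function of interest and $f_2$ is a nuisance. The leading example is the additive model
\begin{equation}\label{eq:add}
Y=f_1(X_1)+\sum_{j=1}^{q}f_{2j}(X_{2j})+\epsilon,
\end{equation}
where $q$ may grow with the sample size $n$. One speaks of an oracle property if $f_1$ can be estimated as accurately as by an oracle who knows $f_2$. We ask how strongly $X_1$ and $X_2$ may depend on each other before this property is lost.

Stone \cite{S} obtained the one-dimensional rate for the components of \eqref{eq:add} when the joint density is bounded away from zero and infinity. Mammen, Linton, and Nielsen \cite{MLN} and Horowitz, Klemel\"a, and Mammen \cite{HKM} showed that the asymptotic constants of the oracle can be attained, too. Wahl \cite{W} isolated the geometry behind these results. His main assumption is that the minimal angle between the two component spaces is positive, that is,
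\begin{equation}\label{eq:angle}
\|g_1+g_2\|^2\geq(1-\rho_0^2)\|g_1\|^2\qquad\text{with }\rho_0<1
\end{equation}
for all centered $g_1$ and all $g_2$. This gives the oracle rate. If, in addition, the conditional expectation operator is Hilbert-Schmidt, then he also obtains the oracle constant. His bounds involve the factor $(1-\rho_0^2)^{-1}$. Conditions of this type have remained in place in later work, for instance on components of different smoothness \cite{vGM} and on sparse models \cite{GMW}. The recent papers by Jirak, Meister, and Rohde \cite{JMR} and by Ferrere, Gamboa, and Loubes \cite{FGL} assume two-sided bounds on the joint density.

The failure of \eqref{eq:angle} is known as concurvity \cite{BHT}. It occurs for very simple designs, such as the uniform distribution on $[0,1/2]^2\cup[1/2,1]^2$. For a single design with a compact conditional expectation operator and no exact concurvity, \eqref{eq:angle} does hold, but $\rho_0$ may be arbitrarily close to one. In causal inference, the corresponding difficulty is a lack of positivity, or overlap. Zhang, Chen, and Giessing \cite{ZCG} observed that, in model \eqref{eq:model}, a dose-response curve can be identified without positivity. They estimate its derivative by local polynomial smoothing in all covariates and then integrate (see also \cite{ZC}). To our knowledge, it has remained open whether the oracle rate survives without an angle, and which condition on the design it actually requires.

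We answer these questions in terms of the \emph{splitting number} of the design, which counts the almost disconnected blocks that the design contains. Our results are as follows.
\begin{enumerate}
\item If the splitting number is bounded, then one estimator, which does not use the design distribution, attains the oracle rate at every point (Theorem \ref{thm1}). The Hilbert-Schmidt condition alone is therefore sufficient, and so is an upper bound on the joint density.
\item If $X_1$ has dimension at least two, then the Hilbert-Schmidt condition also gives first-order equivalence with the oracle, again without any angle (Theorem \ref{thm2}).
\item If $X_1$ is real-valued, then a bounded splitting number is the weakest sufficient condition that does not refer to the way the covariates are coded (Theorem \ref{thm3}).
\item We determine the minimax rates on the $L^r$-scale of conditions containing the Hilbert-Schmidt condition, which turns out to be critical (Theorem \ref{thm4}). The smoothness that we ask of $f_2$ is critical as well (Theorem \ref{thm5}).
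\end{enumerate}

The estimator is the minimax linear estimator of Ibragimov and Khas'\-minskii \cite{IK} and Donoho \cite{Do}, computed conditionally on the design as in \cite{AK}, and we use their duality with a modulus of continuity. The new step is to bound this modulus. We show that if a smooth function of $X_1$ nearly agrees on the sample with a function of $X_2$, then their level sets split the design. That a function of small energy has level sets with small boundary is the idea of Cheeger's inequality. Our argument is particularly indebted to the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan, and Trevisan \cite{KLLOT}, and the splitting number is a relative of the multiway expansion constants in \cite{LOT}. We cannot rely on any spectral gap, however, and use a density increment argument instead.

Section \ref{sec:frame} introduces the assumptions and the estimator, and Section \ref{sec:main} contains the main results. Applications follow in Section \ref{sec:app}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:up}, and Theorems \ref{thm3}--\ref{thm5} in Section \ref{sec:low}. Two elementary lemmas are proved in the Appendix.

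\section{The framework}\label{sec:frame}
\subsection{The model}
We observe $n\geq3$ independent copies $(Y^i,X^i)$ of a pair $(Y,X)$ satisfying \eqref{eq:model}. Here $X=(X_1,X_2)$, where $X_1$ takes values in $[0,1]^d$ and $X_2$ in an arbitrary measurable space $S_2$. The error satisfies $\E[\epsilon|X]=0$ and $\E[\epsilon^2|X]\leq\sigma^2$ with $\sigma>0$. The law $P$ of $X$ is called the design. We write $P_1,P_2$ for its marginals, $\|\cdot\|$ for the norm of $L^2(P)$, and $P_n$ for the empirical measure. The vector of values of a function $g$ at the sample points is denoted by $\mathbf g$, and $|\cdot|_p$ is the $\ell^p$-norm on $\R^n$.

For $\alpha>0$ and $l=\lceil\alpha\rceil-1$, the H\"older norm $\|g\|_\alpha$ is the sum of the supremum norms of the partial derivatives of order $0,\dots,l$ and of the $(\alpha-l)$-H\"older constants of those of order $l$. We put $\osc g=\sup g-\inf g$ and
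\[
\beta=\min(\alpha,1),\qquad \delta_n=n^{-\alpha/(2\alpha+d)}.
\]
Thus $\delta_n^2$ is the oracle rate for the squared error.

\begin{assumption}\label{a1}
The variable $X_1$ has a Lebesgue density $p_1\geq c_0>0$ on $[0,1]^d$. Moreover, $\|f_1\|_\alpha\leq L$ and $\E[f_1(X_1)]=0$.
\end{assumption}

\begin{assumption}\label{a2}
We are given a $D$-dimensional linear space $V_2$ of measurable functions on $S_2$, containing the constants, such that $\|f_2-v\|_\infty\leq\eta$ for some $v\in V_2$.
\end{assumption}

Nothing is assumed about $P_2$. In particular, we need no relation between the supremum norm and the $L^2$-norm on $V_2$ (compare \cite[Assumption 3]{W}).

\subsection{The main assumption}
We identify measurable sets $A\subseteq[0,1]^d$ and $B\subseteq S_2$ with the events $\{X_1\in A\}$ and $\{X_2\in B\}$.

\begin{definition}
A \emph{$k$-splitting} of $P$ consists of disjoint sets $A_1,\dots,A_k\subseteq[0,1]^d$ and disjoint sets $B_1,\dots,B_k\subseteq S_2$ such that
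\[
\max_{j}P(A_j\triangle B_j)<\frac1{2k}\min_jP(A_j).
\]
Its \emph{mass} is $\min_jP(A_j)$. The \emph{splitting number} $\spl(P)$ is the supremum of all $k$ for which $P$ has a $k$-splitting.
\end{definition}

Several splittings are called disjoint if all their sets $A_j$ are disjoint and all their sets $B_j$ are disjoint. To cover rates slower than the oracle rate, we state the main assumption with three parameters.

\begin{assumption}\label{a3}
The design does not have $N$ disjoint $k$-splittings, each of mass at least $m$.
\end{assumption}

If $\spl(P)<k$, then Assumption \ref{a3} holds with $N=1$ and every $m>0$. Let us relate it to familiar quantities. For $r>1$, set
\[
\mathcal I_r(P)=\int\kappa^r\,d(P_1\otimes P_2),\qquad\kappa=\frac{dP}{d(P_1\otimes P_2)},
\]
and $\mathcal I_r(P)=\infty$ if $\kappa$ does not exist. Then $\mathcal I_2(P)$ is the squared Hilbert-Schmidt norm of the operator $Kg=\E[g(X_1)|X_2]$, which is the quantity in \cite[Assumption 4]{W}.

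\begin{lemma}\label{lem:sp}
\begin{enumerate}
\item[(i)] Suppose that $\|g-u\|^2\geq(1-\rho^2)\|g\|^2$, with $\rho<1$, for all $u\in L^2(P_2)$ and all $g$ in a subspace of $L^2(P_1)$ of finite codimension $j$. Then $\spl(P)\leq\max(j,(1-\rho^2)^{-1})$.
\item[(ii)] If $1<r\leq2$ and $\mathcal I_r(P)\leq M$, then Assumption \ref{a3} holds with $k=1$ whenever $N>6Mm^{r-2}$. Moreover, $\spl(P)\leq6\,\mathcal I_2(P)$.
\item[(iii)] If $P\leq M\,P_1\otimes\nu$ for some probability measure $\nu$ on $S_2$, then $\mathcal I_2(P)\leq M$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{appA}. The angle condition \eqref{eq:angle}, with $g_2$ ranging over $L^2(P_2)$, is the case $j=1$ of (i). Part (i) also shows that $\spl(P)$ is finite whenever $K$ is compact.

\begin{example}
Let $P$ be uniform on $[0,1/2]^2\cup[1/2,1]^2$. Then $\rho_0=1$ and $\mathcal I_2(P)=2$. On each half of $[0,1]$, the data determine $f_1$ up to a constant. The two constants are linked by the continuity of $f_1$ at $1/2$, as in a regression discontinuity design \cite{HTK}, and this costs one pointwise estimation error. For a general design, the blocks are unknown, irregular, and only approximately disconnected, and they may occur at all scales.
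\end{example}

\subsection{The estimation procedure}
We write $w\perp V_2$ if $w\in\R^n$ satisfies $w^T\mathbf v=0$ for all $v\in V_2$. For $x\in[0,1]^d$, let
\[
\bias_x(w)=L\sup_{\|g\|_\alpha\leq1}\big|w^T\mathbf g-(g(x)-P_ng)\big|+\eta|w|_1 .
\]
We define $\hat f_1(x)=\hat w(x)^T\mathbf Y$, where
\begin{equation}\label{eq:est}
\hat w(x)=\arg\min_{w\perp V_2}\big\{\bias_x(w)^2+\sigma^2|w|_2^2\big\}.
\end{equation}
The criterion is strictly convex and coercive, so the minimizer exists and is unique. It involves neither $P$ nor the parameters of Assumption \ref{a3}. Under Assumptions \ref{a1} and \ref{a2}, the minimal value in \eqref{eq:est} is an upper bound for
\begin{equation}\label{eq:cond}
\E\big[(\hat f_1(x)-f_1(x)+P_nf_1)^2\,\big|\,X^1,\dots,X^n\big].
\end{equation}

\section{Main results}\label{sec:main}
\subsection{A general risk bound}
Our first result is nonasymptotic and contains no angle.

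\begin{thm}\label{thm1}
Let $k\geq1$ and $0<\gamma\leq1/2$. There are constants $c_*,C>0$, depending only on $\alpha,d,c_0,k,\gamma$, with the following property. Let $0<h\leq1$, $N\geq1$, and $m=c_*h^dN^{-1/\beta}$. Suppose that Assumptions \ref{a1}--\ref{a3} hold and that
\begin{equation}\label{eq:size}
C(D+N)\log n\leq nNm,\qquad C\log n\leq nh^d(Nn^\gamma)^{-d/\beta}.
\end{equation}
Then
\[
\sup_x\E\big[(\hat f_1(x)-f_1(x))^2\big]\leq C\Big(L^2h^{2\alpha}+\frac{\sigma^2N^{1+1/\beta}}{nh^d}+N^2n^{2\gamma}\eta^2+\frac{L^2}n\Big).
\]
\end{thm}

For $N=1$, the first two terms are the squared bias and the variance of an oracle smoother with bandwidth $h$. Choosing $h=n^{-1/(2\alpha+d)}$, so that $nh^d=\delta_n^{-2}$, and choosing $\gamma$ small, we obtain:

\begin{corollary}\label{cor1}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $\spl(P)<k$. Suppose that, for some $\gamma_0>0$,
\begin{equation}\label{eq:nuis}
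D\leq n^{-\gamma_0}\delta_n^{-2},\qquad\eta\leq n^{-\gamma_0}\delta_n .
\end{equation}
Then $\sup_x\E[(\hat f_1(x)-f_1(x))^2]\leq C\delta_n^2$, where $C$ depends only on $\alpha$, $d$, $c_0$, $k$, $\gamma_0$, $L$, and $\sigma$.
\end{corollary}

The same bound follows for $\E\|\hat f_1-f_1\|^2$. If $S_2=[0,1]^q$ and $\|f_2\|_{\alpha_2}\leq L$, then piecewise polynomials give $\eta\leq CD^{-\alpha_2/q}$. In this case \eqref{eq:nuis} can be met for large $n$ as soon as $\alpha_2>q/2$.

\subsection{A first-order result}
We next compare with a specific oracle estimator. Let $\phi_1,\dots,\phi_J$, $J\leq n$, be orthonormal in $L^2([0,1]^d)$ and bounded by a constant $\varphi$. Examples are the trigonometric system and piecewise polynomials on dyadic cubes (multiply periodized Legendre polynomials by Walsh functions). Let $\Gamma=(P_n(\phi_i\phi_j))_{i,j}$. Let $\hat f_1^{\rm or}$ be the least squares estimator on the span of the $\phi_j$, computed from the unobservable responses $Y^i-f_2(X_2^i)$, and set to zero if $\Gamma$ has an eigenvalue below $c_0/2$.

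\begin{thm}\label{thm2}
Let $d\geq2$. Suppose that Assumptions \ref{a1} and \ref{a2} and \eqref{eq:nuis} hold, that $p_1\leq1/c_0$, and that $\mathcal I_2(P)\leq M$. Then there is an estimator $\check f_1$, not depending on $P$, such that
\[
\E\big[\|\check f_1-\hat f_1^{\rm or}\|^2\big]\leq Cn^{-\gamma}\Big(\delta_n^2+\frac Jn\Big),
\]
where $C,\gamma>0$ depend only on $\alpha,d,c_0,M,\gamma_0,\varphi,L,\sigma$.
\end{thm}

For homoscedastic errors and $J$ at least of the usual order $n\delta_n^2$, the right-hand side is negligible compared to the oracle variance $\sigma^2J/n$. The two estimators then have the same risk to first order. The restriction $d\geq2$ is needed, as we shall see after Theorem \ref{thm4}.

\subsection{Necessity of the assumptions}
In this subsection, $d=1$, $X_1$ is uniformly distributed, $S_2=[0,1]^q$, and $\epsilon\sim N(0,\sigma^2)$ is independent of $X$. For a class $\mathcal P$ of such designs, let
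\begin{align*}
R_n(\mathcal P)&=\inf_{\tilde f}\sup_{P,f_1,f_2}\ \sup_x\E\big[(\tilde f(x)-f_1(x))^2\big],\\
R_n^{(2)}(\mathcal P)&=\inf_{\tilde f}\sup_{P,f_1,f_2}\E\big[\|\tilde f-f_1\|^2\big].
\end{align*}
The infima are over all estimators, and the suprema are over $P\in\mathcal P$, centered $f_1$ with $\|f_1\|_\alpha\leq L$, and $f_2$ with $\|f_2\|_{\alpha_2}\leq L$. Clearly $R_n^{(2)}\leq R_n$.

We call $\mathcal P$ \emph{invariant} if, together with the law of $(X_1,X_2)$, it contains the law of $(T_1(X_1),T_2(X_2))$ for all measure preserving $T_1:[0,1]\to[0,1]$ and all measurable $T_2:S_2\to S_2$. An upper bound on any measure of dependence which obeys the data processing inequality defines an invariant class. This covers the maximal correlation, the Hilbert-Schmidt norm, the mutual information, and the usual mixing coefficients.

\begin{thm}\label{thm3}
Let $\alpha>0$ and $\alpha_2>q/2$, and let $\mathcal P$ be invariant. Then
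\[
R_n(\mathcal P)=O\big(n^{-\frac{2\alpha}{2\alpha+1}}\big)\qquad\text{if and only if}\qquad\sup_{P\in\mathcal P}\spl(P)<\infty .
\]
\end{thm}

In particular, the oracle rate holds for one value of $\alpha$ if and only if it holds for all. The next theorem gives the exact rates for the classes $\mathcal P_r(M)=\{P:\mathcal I_r(P)\leq M\}$.

\begin{thm}\label{thm4}
Let $\alpha>0$, $\alpha_2>q/2$, and $M\geq3$. If $2-\beta<r\leq2$, then, with $\tau=(1+\beta)/(\beta+r-2)$,
\[
R_n(\mathcal P_r(M))\asymp R_n^{(2)}(\mathcal P_r(M))\asymp\Big(\frac{M^\tau}n\Big)^{\frac{2\alpha}{2\alpha+1+(2-r)\tau}}
\]
for all $n\geq n_0(M)$, with constants independent of $n$ and $M$. If $r>2$, then both risks are of order $n^{-2\alpha/(2\alpha+1)}$. If $1<r\leq2-\beta$, then neither risk is $O(n^{-\gamma})$ for any $\gamma>0$.
\end{thm}

Hence the oracle rate holds if and only if $r\geq2$. For $\alpha\geq1$ and $r\leq2$, the rate is that of a regression problem in dimension $(3-r)/(r-1)$. For $\alpha\geq1$ and $r=2$, the risk is that of an oracle with $n/M^2$ observations. This loss grows with $M$, so the constant of the oracle cannot be attained uniformly when $d=1$.

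Finally, let $\mathcal B(M)$ be the class of designs with a Lebesgue density bounded by $M$.

\begin{thm}\label{thm5}
If $\alpha_2>q/2$, then $R_n(\mathcal B(M))=O(n^{-2\alpha/(2\alpha+1)})$. If $\alpha_2<q/2$ and $M\geq M_0(q)$, then, for some $c>0$ and all large $n$,
\[
R^{(2)}_n(\mathcal B(M))\geq c\,n^{-\frac{2\alpha}{2\alpha+1+\alpha\vartheta}},\qquad\vartheta=\min\Big(2,\frac q{2\alpha_2}-1\Big)>0 .
\]
\end{thm}

We do not settle the boundary case $\alpha_2=q/2$.

\begin{remark}\label{rem:sob}
Giving up the angle has a price. With an angle and two-sided bounds on both marginal densities, \cite{W} allows for rougher nuisance functions and for Sobolev smoothness of $f_1$. In our setting, Theorem \ref{thm5} rules out the former. The latter is ruled out too: over a Sobolev ball of integer order $\alpha$ and the class $\mathcal P_2(3)$, the integrated risk is at least of order $n^{-(2\alpha-1)/(2\alpha)}$ (see Section \ref{sec:pf4}).
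\end{remark}

\section{Applications}\label{sec:app}
\subsection{The additive model}
Consider \eqref{eq:add} with all covariates in $[0,1]$. The following is Stone's rate without a lower bound on the joint density, and with a growing number of components.

\begin{corollary}\label{cor2}
Let Assumption \ref{a1} hold with $d=1$, and let $\|f_{2j}\|_{\alpha_2}\leq L$ for all $j$, where $\alpha_2>1/2$. Suppose that either the joint density of all covariates or the conditional density of $X_1$ given $X_2$ is bounded by $M$. If $q\leq n^\xi$ with
\[
\xi<\frac{\alpha(2\alpha_2-1)}{(2\alpha+1)(\alpha_2+1)},
\]
then $V_2$ can be chosen such that $\sup_x\E[(\hat f_1(x)-f_1(x))^2]\leq Cn^{-2\alpha/(2\alpha+1)}$. The constant $C$ depends only on $\alpha,\alpha_2,c_0,M,\xi,L,\sigma$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:sp}, with $\nu$ equal to the Lebesgue measure or to $P_2$, gives $\spl(P)\leq6M/c_0$. Let $V_2$ consist of additive piecewise polynomials, with $D\asymp n^{-\gamma_0}\delta_n^{-2}$. For small $\gamma_0$, we have $q=o(D)$ and $\eta\leq Cq(D/q)^{-\alpha_2}=o(n^{-\gamma_0}\delta_n)$. Now apply Corollary \ref{cor1}.
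\end{proof}

\begin{remark}
Upper bounds on the two-dimensional densities would not be enough. If $X_1,X_{21}$ are independent and uniform and $X_{22}=(X_1+X_{21})/2$, then these densities are bounded, but the linear part of $f_1$ is not identified. On the other hand, the splitting number ignores the additive structure of $f_2$. An angle condition relative to additive functions only, as in \cite[Section 4.3]{W}, is therefore not a special case of Lemma \ref{lem:sp} (i).
\end{remark}

\subsection{Dose-response curves without positivity}
Let $X_1$ be a continuous treatment and $X_2$ a vector of confounders. In the additive confounding model of \cite{ZCG}, the dose-response curve is $x\mapsto f_1(x)+\E Y$. Suppose that Assumptions \ref{a1} and \ref{a2} and \eqref{eq:nuis} hold and that $f_2$ is bounded. By Corollary \ref{cor1}, $\hat f_1+n^{-1}\sum_iY^i$ estimates this curve at the oracle rate whenever the conditional density of the treatment is bounded from above. This density need not be smooth, and each unit may be confined to its own small set of treatment levels.

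If the errors are $N(0,\sigma^2)$, then the bias-aware interval of \cite{Do,AK},
\[
\hat f_1(x)\pm\big(\bias_x(\hat w(x))+z\sigma|\hat w(x)|_2\big),
\]
covers $f_1(x)-P_nf_1$ with probability at least $2\Phi(z)-1$ under every design. The proof of Theorem \ref{thm1} bounds the minimal value in \eqref{eq:est}. It thus shows that this interval has expected length $O(\delta_n)$ under the assumptions of Corollary \ref{cor1}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:up}
Unnumbered constants $c,C$ may change from line to line, and $\lambda$ denotes the Lebesgue measure. We use Sauer's lemma in the following form: $n'$ strict homogeneous linear inequalities in $p$ real parameters have at most $(n'+1)^p$ patterns of truth values \cite[Chapter 13]{DGL}.

\subsection{From the sample to the design}
The first lemma shows that sets which nearly coincide on the sample nearly coincide under $P$. The number of cells does not enter the error term in (b). This is what allows us to treat all $\alpha>0$.

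\begin{lemma}\label{lem:emp}
There is a universal constant $C_1\geq1$ with the following property. Let $\mathcal Q$ be a finite partition of $[0,1]^d$ into cells with $P(Q)\geq C_1(\log n)/n$. Then, on an event $\mathcal E$ of probability at least $1-n^{-2}$:
\begin{enumerate}
\item[(a)] $P(Q)/2\leq P_n(Q)\leq2P(Q)$ for all $Q\in\mathcal Q$.
\item[(b)] For all $T\leq n$, all disjoint unions of cells $A_1,\dots,A_T$, all $v\in V_2$, and all disjoint intervals $I_j=[s_j,t_j)$, the set $E=\bigcup_{j\leq T}(A_j\triangle\{v\in I_j\})$ satisfies
\[
P(E)\leq8P_n(E)+C_1(D+T)(\log n)/n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\mathcal Q|\leq n$. By Chernoff's bound, (a) fails with probability at most $2n^{1-C_1/8}\leq n^{-5}$ if $C_1$ is large.

Fix $T$ and put $t=C_1(D+T)\log n$. Let $S(E)$ and $S'(E)$ count the points in $E$ of the sample and of an independent copy of it. If $E$ violates (b), then $nP(E)>8S(E)+t\geq8$. By Chebyshev's inequality, $S'(E)\geq nP(E)/2$ then has conditional probability at least $1/2$. Hence the probability that (a) holds and (b) fails for this $T$ is at most twice the probability of the following event: $S'(E)-4S(E)>t/2$ for some $E$, and each cell contains at least $(C_1/2)\log n$ of the $2n$ points.

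Condition on $2n$ points with the latter property, and swap the $i$th points of the two samples with probability $1/2$, independently for each $i$. Let $|E|=S(E)+S'(E)$. Since $(e^{1/4}+e^{-1})/2\leq e^{-1/6}$ and $e^{-3/4}\leq e^{-2/6}$, the mean of $\exp((S'(E)-4S(E))/4)$ over the swaps is at most $e^{-|E|/6}$. So a fixed $E$ satisfies $S'(E)-4S(E)>t/2$ with probability at most $e^{-t/8-|E|/6}$.

Write $E=\{\xi_1\neq\xi_2\}$ with $\xi_1=\sum_jj1_{A_j}$ and $\xi_2=\sum_jj1_{\{v\in I_j\}}$. The restriction of $\xi_2$ to the $2n$ points is determined by $4nT$ inequalities which are linear in $(v,(s_j),(t_j))$. There are thus at most $(4nT+1)^{D+2T}$ such restrictions. Fix one of them. In each cell, at most one value of $\xi_2$ is taken by more than half of the points. Summing over all $\xi_1$, we get
\[
\sum_{\xi_1}e^{-|E|/6}=\prod_{Q\in\mathcal Q}\sum_{j=0}^Te^{-\#\{\text{points in }Q\text{ with }\xi_2\neq j\}/6}\leq\big(1+Tn^{-C_1/24}\big)^n\leq e .
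\]
The probability in question is therefore at most $2e(4n^2+1)^{D+2T}e^{-t/8}\leq n^{-4}$. Summing over $T\leq n$ proves the lemma.
\end{proof}

\subsection{A density increment argument}
The following lemma is the main step. It extracts $k$ almost disconnected blocks from two functions which are close to each other. Put $\bar k=2k+1$. The \emph{children} of a half-open interval are the $\bar k$ half-open intervals obtained by cutting it into equal parts.

\begin{lemma}\label{lem:inc}
Let $k\geq1$ and $0<\gamma\leq1/2$. There is a constant $0<c_1\leq1/(4\bar k)$, depending only on $k$ and $\gamma$, with the following property. Let $\nu$ be a measure of total mass at most one, and let $G,H,a$ be real measurable functions. Suppose that $\nu(G\in I)\geq m>0$ for each child $I$ of $[0,1)$, and that
\[
|G-H|\leq|a|+c_1m^\gamma,\qquad\int a^2\,d\nu\leq c_1m .
\]
Then there are $m'\geq m$ and disjoint half-open intervals $I_1,\dots,I_k\subseteq[0,1)$ such that, for all $j$,
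\[
\nu(G\in I_j)\geq m',\qquad\nu\big(\{G\in I_j\}\triangle\{H\in I_j\}\big)\leq\frac{m'}{128k}.
\]
\end{lemma}

\begin{proof}
Put $\theta=1/(256k)$, $R=\lceil2\bar k^{1/\gamma}/\theta\rceil$, and $c_1=\theta/(32R^2\bar k^4)$. Let
\[
m_l=\bar k^{l/\gamma}m,\qquad\Lambda(t)=\nu\big(\{G<t\}\triangle\{H<t\}\big).
\]
Suppose that the conclusion fails. We construct intervals $U_l\subseteq[0,1)$ of length $\bar k^{-l}$ such that $\nu(G\in I)\geq m_l$ for each child $I$ of $U_l$. This is a contradiction, because $m_l\to\infty$. Take $U_0=[0,1)$, and suppose that $U_l$ has been found. Then $m_l\leq1$, that is, $m^\gamma\leq\bar k^{-l}$.

Assume first that each child of $U_l$ contains a point $t$ with $\Lambda(t)\leq\theta m_l$. Choose such points $t_0<\dots<t_k$ in the children with numbers $1,3,\dots,2k+1$. Then $I_j=[t_{j-1},t_j)$ contains the child with number $2j$, and the symmetric difference in the lemma has measure at most $\Lambda(t_{j-1})+\Lambda(t_j)\leq2\theta m_l$. So the conclusion holds with $m'=m_l$, which we have excluded.

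Hence $\Lambda>\theta m_l$ throughout some child of $U_l$, which we call $U_{l+1}$. Cut each child of $U_{l+1}$ into $R$ pieces of length $2s$, where $s=\bar k^{-l-2}/(2R)$. We have $c_1m^\gamma\leq c_1\bar k^{-l}\leq s/2$. By Markov's inequality and $\gamma\leq1/2$,
\[
\nu(|G-H|\geq s)\leq\nu(|a|\geq s/2)\leq\frac{4c_1m}{s^2}=\frac\theta2\,\bar k^{2l}m\leq\frac\theta2\,m_l .
\]
If $t$ is the midpoint of a piece, then
\[
\theta m_l<\Lambda(t)\leq\nu(|G-t|<s)+\nu(|G-H|\geq s),
\]
so that $\nu(|G-t|<s)\geq\theta m_l/2$. Adding up the $R$ pieces, we find $\nu(G\in I)\geq R\theta m_l/2\geq m_{l+1}$ for each child $I$ of $U_{l+1}$.
\end{proof}

Combining the two lemmas gives our substitute for an empirical angle condition. Put $c_2=c_1/2$.

\begin{proposition}\label{prop1}
Let Assumption \ref{a3} hold, let $16kC_1(D+N)\log n\leq nNm$, and suppose that the event $\mathcal E$ of Lemma \ref{lem:emp} occurs. Let $g$ be a measurable function on $[0,1]^d$, $v\in V_2$, $a\in\R^n$, $\Delta>0$, and $\zeta=c_2n^{-\gamma}\Delta$. Suppose that
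\begin{enumerate}
\item[(i)] there is an interval of length $4N\Delta$ all of whose subintervals $I$ of length $\Delta/(2\bar k)$ satisfy $P(g\in I)\geq4m$;
\item[(ii)] $g$ oscillates by at most $\zeta$ on each cell, and $|\mathbf g-\mathbf v-a|_\infty\leq\zeta$.
\end{enumerate}
Then $|a|_2^2\geq c_2nNm\Delta^2$.
\end{proposition}

\begin{proof}
The hypotheses imply $m\geq1/n$ and $Nm\leq1$, and hence $N\leq n$. Let $\bar g$ be constant on cells with $|g-\bar g|\leq\zeta\leq\Delta/(4\bar k)$. Cut the interval in (i) into $4N$ half-open windows $W$ of length $\Delta$. If $g$ lies in the middle half of a child $I$ of a window, then $\bar g\in I$. By (i) and Lemma \ref{lem:emp} (a), we thus have $P_n(\bar g\in I)\geq2m$.

Suppose that $|a|_2^2<c_2nNm\Delta^2$. Let $\nu_W$ put mass $1/n$ on each index $i$ with $\bar g(X_1^i)\in W$ or $v(X_2^i)\in W$. Each index is used by at most two windows. Therefore at least $2N$ windows satisfy $\int a^2d\nu_W\leq c_2m\Delta^2$. On the sample, we also have
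\[
|\bar g-v|\leq|a|+2\zeta\leq|a|+c_1(2m)^\gamma\Delta .
\]
For each of these windows we map $W$ affinely onto $[0,1)$ and apply Lemma \ref{lem:inc} with $2m$ in place of $m$. We obtain $m_W\geq2m$ and $k$ disjoint intervals $I\subseteq W$ such that the sets $A=\{\bar g\in I\}$ and $B=\{v\in I\}$ satisfy
\[
P_n(A)\geq m_W,\qquad P_n(A\triangle B)\leq m_W/(128k).
\]
By Lemma \ref{lem:emp} (a), $P(A)\geq m_W/2\geq m$.

The families belonging to different windows are disjoint. By Assumption \ref{a3}, fewer than $N$ of them are $k$-splittings of $P$. So we can select $N$ windows, and in each of them one pair $(A,B)$ with $P(A\triangle B)\geq m_W/(4k)$. Let $E$ be the union of these $N$ symmetric differences, and let $\bar m\geq2Nm$ be the sum of the corresponding $m_W$. Each point lies in at most two of the symmetric differences, so $P(E)\geq\bar m/(8k)$. Moreover, $8P_n(E)\leq\bar m/(16k)$. Lemma \ref{lem:emp} (b) now yields
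\[
\frac{2Nm}{16k}\leq P(E)-8P_n(E)\leq\frac{C_1(D+N)\log n}n\leq\frac{Nm}{16k},
\]
which is a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}
Smoothness enters through the following facts, which are proved in Appendix \ref{appB}.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(i)] For $0<h\leq1$ and $x,y\in[0,1]^d$, we have
\[
|g(x)-g(y)|\leq C(\alpha,d)\big(\osc g+h^\alpha\|g\|_\alpha\big)(|x-y|/h)^\beta .
\]
\item[(ii)] Suppose that $|g(x)-g(y)|\leq(|x-y|/h)^\beta$ for all $x,y$. Let $F$ and $F+z$ be compact subsets of $[0,1]^d$ of positive volume, with $g\leq s$ on $F$ and $g\geq t>s$ on $F+z$. Then each interval $I\subseteq[s,t]$ satisfies
\[
\lambda(g\in I)\geq\frac{\lambda(F)}{\diam F}\,h\,|I|^{1/\beta}.
\]
\end{enumerate}
\end{lemma}

Let $Z$ be the linear space of all triples $(g,a,b)$ with $\|g\|_\alpha<\infty$ and $a,b\in\R^n$. Let $Z_0$ be the subspace on which $\mathbf g-a-b=\mathbf v$ for some $v\in V_2$.

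\begin{proposition}\label{prop2}
Under the assumptions of Theorem \ref{thm1}, with probability at least $1-n^{-2}$, all $(g,a,b)\in Z_0$ satisfy
\[
\osc g\leq C\Big(h^\alpha\|g\|_\alpha+\sqrt{\frac N{nm}}\,|a|_2+Nn^\gamma|b|_\infty\Big).
\]
\end{proposition}

\begin{proof}
By homogeneity, we may assume that $\osc g=1$. We may also assume that $h^\alpha\|g\|_\alpha\leq1$, since otherwise there is nothing to prove. By Lemma \ref{lem:smooth} (i), $|g(x)-g(y)|\leq(|x-y|/\bar h)^\beta$ with $\bar h=c(\alpha,d)h\leq1$.

Choose cubes $F$ and $F+z$ in $[0,1]^d$, of diameter $4^{-1/\beta}\bar h$, which contain a minimizer and a maximizer of $g$, respectively. Then Lemma \ref{lem:smooth} (ii) applies with $s=\min g+1/4$ and $t=\min g+3/4$. Put $\Delta=1/(8N)$. Each $I\subseteq[s,t]$ of length $\Delta/(2\bar k)$ satisfies $P(g\in I)\geq4c_*h^dN^{-1/\beta}$, where $c_*$ depends only on $\alpha,d,c_0,k$. This defines $c_*$ and verifies (i) of Proposition \ref{prop1}.

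Let $\zeta=c_2n^{-\gamma}\Delta$, and let $\mathcal Q$ be a partition into congruent cubes with diameter between $\bar h\zeta^{1/\beta}/2$ and $\bar h\zeta^{1/\beta}$. This partition does not depend on $g$, and $g$ oscillates by at most $\zeta$ on its cells. By \eqref{eq:size}, Lemma \ref{lem:emp} and Proposition \ref{prop1} apply. On $\mathcal E$, we conclude that $|b|_\infty>\zeta$ or $|a|_2^2\geq c_2nm/(64N)$. In both cases the claim follows.
\end{proof}

We turn this inequality into weights by the usual duality argument.

\begin{lemma}\label{lem:dual}
Let $\pi(g,a,b)=t_1\|g\|_\alpha+t_2|a|_2+t_3|b|_\infty$ with $t_1,t_2,t_3>0$. Let $\ell$ be a linear functional on $Z$ with $|\ell|\leq\pi$ on $Z_0$. Then there is $w\perp V_2$ such that $|\ell(g,a,b)-w^T(\mathbf g-a-b)|\leq\pi(g,a,b)$ on $Z$.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, $\ell|_{Z_0}$ has an extension $\ell'$ to $Z$ with $|\ell'|\leq\pi$. The functional $\ell-\ell'$ vanishes on $Z_0$, which is the kernel of the surjection from $Z$ to $\R^n/\{\mathbf v:v\in V_2\}$ induced by $\mathbf g-a-b$. It is therefore of the form $w^T(\mathbf g-a-b)$ with $w\perp V_2$.
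\end{proof}

Apply Lemma \ref{lem:dual} to $\ell(g,a,b)=g(x)-P_ng$, which is bounded in absolute value by $\osc g$. On the event of Proposition \ref{prop2}, we obtain $w\perp V_2$ with
\[
\bias_x(w)\leq C(Lh^\alpha+Nn^\gamma\eta),\qquad|w|_2^2\leq\frac{CN}{nm},
\]
as is seen by setting two of the three arguments equal to zero. Outside this event, the choice $w=0$ shows that the minimal value in \eqref{eq:est} is at most $4L^2$. Theorem \ref{thm1} follows from the bound on \eqref{eq:cond} and from $\E[(P_nf_1)^2]\leq L^2/n$.\qed

\subsection{End of the proof of Theorem \ref{thm2}}
Write $\delta=\delta_n$ and $h=n^{-1/(2\alpha+d)}$, so that $n\delta^2=h^{-d}$. For each $j$, let $w_j$ minimize
\[
\sup_{\|g\|_\alpha\leq1}\big|w^T\mathbf g-P_n[\phi_j(g-P_ng)]\big|^2+\Big|w-\frac{\boldsymbol\phi_j}n\Big|_2^2+n^{-2\gamma_0}\delta^2\Big|w-\frac{\boldsymbol\phi_j}n\Big|_1^2
\]
over $w\perp V_2$, and let $e_j^2$ be the minimal value. Let $\check f_1$ have the coefficient vector $\Gamma^{-1}(w_j^T\mathbf Y)_{j\leq J}$, and set it to zero if $\Gamma$ has an eigenvalue below $c_0/2$. Let $u=f_2-v$, with $v$ from Assumption \ref{a2}. Then
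\begin{multline*}
w_j^T\mathbf Y-P_n[\phi_j(f_1+\epsilon)]=\big(w_j^T\mathbf f_1-P_n[\phi_j(f_1-P_nf_1)]\big)\\
+(w_j-\boldsymbol\phi_j/n)^T(\mathbf u+\boldsymbol\epsilon)+P_n[\phi_j(u-P_nf_1)].
\end{multline*}
The vector $y$ formed by the last terms satisfies $y^T\Gamma^{-1}y\leq P_n(u-P_nf_1)^2$. Hence
\begin{equation}\label{eq:red}
\E\big[\|\check f_1-\hat f_1^{\rm or}\|^2\big]\leq C\Big(\sum_j\E[e_j^2]+\eta^2+\frac1n\Big).
\end{equation}
The choice $w=0$ gives $e_j\leq C$, so we may assume that $n$ is large. Let $\theta=n^{-\gamma}$, where $\gamma<\gamma_0/2$ is sufficiently small. We claim that, with probability at least $1-3n^{-2}$,
\begin{equation}\label{eq:ej}
e_j^2\leq C\theta\big(\delta^2\|K\phi_j\|^2+1/n\big)\qquad\text{for all }j.
\end{equation}
Bessel's inequality and $p_1\leq1/c_0$ give $\sum_j\|K\phi_j\|^2\leq M/c_0$. So the theorem follows from \eqref{eq:red} and \eqref{eq:ej}.

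To prove \eqref{eq:ej}, we apply Lemma \ref{lem:dual} to $\ell(g,a,b)=P_n[\phi_j(g-P_ng-a-b)]$. Since $V_2$ contains the constants, we may replace $g$ by $g-P_ng$, which at most doubles its norm. It is then enough to show that
\begin{equation}\label{eq:goal}
|P_n(\phi_jv)|\leq C\sqrt\theta\big(\delta\|K\phi_j\|+n^{-1/2}\big)
\end{equation}
whenever $\mathbf g-a-b=\mathbf v$ with $v\in V_2$, $P_ng=0$, $\|g\|_\alpha\leq1$, $|a|_2\leq1$, and $|b|_\infty\leq n^{-\gamma_0}\delta$. By Lemma \ref{lem:sp}, Assumption \ref{a3} holds with $N=1$, $k=\lfloor6M\rfloor+1$, and every $m$.

\emph{Step 1: $g$ is small in mean square.} By Proposition \ref{prop2} and Lemma \ref{lem:smooth} (i), we have $\|g\|_\infty\leq C\delta$ and $|g(x)-g(y)|\leq C\delta(|x-y|/h)^\beta$. Let $t$ be the smallest number for which $F_0=\{g\leq t\}$ has volume at least $\theta$. Suppose that $F_1=\{g\geq t+\theta\delta\}$ has volume at least $\theta$, too. Averaging over $z\in[-1,1]^d$, we find $z$ such that $F=F_0\cap(F_1-z)$ has volume at least $2^{-d}\theta^2$. By Lemma \ref{lem:smooth} (ii), applied to $g/\delta$, condition (i) of Proposition \ref{prop1} holds with
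\[
\Delta=\theta\delta/4,\qquad m=c\,\theta^{2+1/\beta}h .
\]
Here $\zeta\asymp\theta^2\delta$. So condition (ii) holds for a fixed partition into cubes with diameter of order $h\theta^{2/\beta}$. For small $\gamma$, these cubes are large enough for Lemma \ref{lem:emp}. Since $d\geq2$, we also have $nm\geq nh^d=\delta^{-2}$, and \eqref{eq:nuis} gives the required bound on $D$. Proposition \ref{prop1} yields
\[
1\geq|a|_2^2\geq c\,n\,\theta^{4+1/\beta}h\,\delta^2=c\,\theta^{4+1/\beta}h^{1-d}.
\]
This is false for small $\gamma$ and large $n$. Hence $|g-t|\leq\theta\delta$ outside a set of volume $2\theta$, and $P(g-t)^2\leq C\theta\delta^2$. On each cell, $g$ oscillates by at most $\theta\delta$ and $P_n(Q)\leq2P(Q)$. We conclude that
\[
P_ng^2\leq P_n(g-t)^2\leq C\theta\delta^2 .
\]

\emph{Step 2: truncation of $v$.} Choose $R=C\delta$ such that $\|g\|_\infty+|b|_\infty\leq R/2$, and let $\bar v$ be $v$ truncated at $\pm R$. At a sample point with $|v|>R$, we have $|a|\geq|v|/2$ and hence $|v|\leq4a^2/R$. Therefore
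\[
P_n|v-\bar v|\leq\frac4{nR}\leq Ch^{d/2}n^{-1/2}\leq C\sqrt{\theta/n}.
\]
Moreover, Step 1 gives $P_n\bar v^2\leq P_n(g-a-b)^2\leq C\theta\delta^2$.

\emph{Step 3: passage to $P$.} The sets $\{\pm\phi_j>s\}\cap\{v>t\}$, with $j\leq J$, $v\in V_2$, and $s,t\in\R$, have at most $S=2J(n+1)^{D+1}$ traces on $n$ points. By the Vapnik-Chervonenkis inequality \cite[Theorem 12.5]{DGL}, the supremum of $|P_n-P|$ over these sets exceeds $\varepsilon$ with probability at most $8Se^{-n\varepsilon^2/32}$. This is at most $n^{-2}$ for $\varepsilon=C\sqrt{D(\log n)/n}$. By \eqref{eq:nuis}, we have $\delta\varepsilon\leq C\theta n^{-1/2}$ and $\varepsilon\leq C\theta$. Writing positive and negative parts as integrals over their level sets, we get
\[
|(P_n-P)(\phi_j\bar v)|\leq4\varphi R\varepsilon\leq C\theta n^{-1/2},\qquad|(P_n-P)\bar v^2|\leq2R^2\varepsilon\leq C\theta\delta^2 .
\]
Thus $|P(\phi_j\bar v)|\leq\|K\phi_j\|\,\|\bar v\|\leq C\sqrt\theta\,\delta\|K\phi_j\|$. Together with Step 2, this proves \eqref{eq:goal}.\qed

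\section{Proof of Theorems \ref{thm3}, \ref{thm4}, and \ref{thm5}}\label{sec:low}
We use Le Cam's two-point bound \cite[Theorem 2.2]{T}: if two laws of the data have bounded Kullback-Leibler divergence, then the minimax risk is at least a constant times the squared distance between the two values of the target. Suppose that, for some $P\in\mathcal P$, functions $g(x_1)$ and $u(x_2)$ satisfy
\begin{equation}\label{eq:two}
\|g\|_\alpha\leq C,\qquad\|u\|_{\alpha_2}\leq C,\qquad n\|g-u\|^2\leq C .
\end{equation}
Comparing $(f_1,f_2)=(0,0)$ with a small multiple of $(g-Pg,Pg-u)$ then gives
\begin{equation}\label{eq:lecam}
R_n(\mathcal P)\geq c(\osc g)^2,\qquad R_n^{(2)}(\mathcal P)\geq c\operatorname{Var}g(X_1).
\end{equation}
Fix a smooth nondecreasing function $g_0$ on $\R$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and which satisfies $\int_0^1g_0=1/2$.

\subsection{Proof of Theorem \ref{thm3}}
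Sufficiency is Corollary \ref{cor1}. Conversely, suppose that for arbitrarily large $k$, some $P\in\mathcal P$ has a $k$-splitting $(A_j,B_j)_{j\leq k}$. Let $m\leq1/k$ be its mass, let $A_{k+1}$ be the complement of $A_1\cup\dots\cup A_k$, and let $x_j=\sum_{i<j}\lambda(A_i)$. The map defined by $T_1(x)=x_j+\lambda(A_j\cap[0,x])$ for $x\in A_j$ is measure preserving and sends $A_j$ into $[x_j,x_j+\lambda(A_j)]$. Let the first coordinate of $T_2$ be $j/k$ on $B_j$ and $1$ outside all $B_j$, and let its other coordinates vanish. We work with the law of $(T_1(X_1),T_2(X_2))$, which belongs to $\mathcal P$. Put
\[
h=k^{1/\max(\alpha,1)}m\leq1,\qquad g(x)=\frac{h^\alpha}k\sum_{j=1}^kg_0\Big(\frac{x-x_j}m\Big),
\]
and let $u$ be $h^\alpha$ times the first coordinate on $[0,1]^q$. Then $\osc g=h^\alpha$.

The $k$ ramps $(x_j,x_j+m)$ of $g$ are disjoint. If $\alpha\leq1$, then $|g(x)-g(y)|\leq C\min(h^\alpha,h^{\alpha-1}|x-y|)$. If $\alpha>1$, then $h^\alpha/k=m^\alpha$ and $\|g^{(i)}\|_\infty\leq Cm^{\alpha-i}$ for $1\leq i\leq\lceil\alpha\rceil$. In both cases $\|g\|_\alpha\leq C$, with $C$ independent of $k$.

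The event $\bigcup_j(A_j\triangle B_j)$ has probability less than $m/2$. Outside this event, $g-u$ vanishes off the ramps and is bounded by $h^\alpha/k$ on them. Hence
\[
\|g-u\|^2\leq km\,(h^\alpha/k)^2+h^{2\alpha}m/2\leq2mh^{2\alpha}.
\]
So \eqref{eq:two} holds for $n=\lceil1/(mh^{2\alpha})\rceil\geq k$, and \eqref{eq:lecam} gives
\[
n^{\frac{2\alpha}{2\alpha+1}}R_n(\mathcal P)\geq c\,(nh^{2\alpha+1})^{\frac{2\alpha}{2\alpha+1}}\geq c\,(h/m)^{\frac{2\alpha}{2\alpha+1}}.
\]
The right-hand side tends to infinity with $k$.\qed

\subsection{Proof of Theorem \ref{thm4}}\label{sec:pf4}
Let $2-\beta<r\leq2$ and $\mu=1-(2-r)/\beta>0$. Define $h$ and $N_0$ by
\[
N_0=(Mh^{r-2})^{1/\mu},\qquad nh^{2\alpha+1}=N_0^{1+1/\beta}.
\]
Since $\tau=(1+1/\beta)/\mu$, the claimed rate is $h^{2\alpha}$. For large $n$, we have $h\leq1/3$ and $N_0\geq1$.

\emph{Upper bound.} We apply Theorem \ref{thm1} with $k=1$ and $N=\lceil C'N_0\rceil$. If $C'$ is large, then
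\[
6Mm^{r-2}=6c_*^{r-2}N_0^\mu N^{1-\mu}<N,
\]
so Assumption \ref{a3} holds by Lemma \ref{lem:sp} (ii). We have $nm\asymp Nh^{-2\alpha}$, which grows like a power of $n$. Thus \eqref{eq:size} holds for small $\gamma$, large $n$, and a space of piecewise polynomials with $D\asymp N^2h^{-2\alpha}/\log n$. Since $\alpha_2>q/2$, for small $\gamma$ we also have
\[
Nn^\gamma\eta\leq Ch^\alpha n^\gamma(Nh^{-\alpha})^{1-2\alpha_2/q}(\log n)^{\alpha_2/q}=o(h^\alpha).
\]
All terms in Theorem \ref{thm1} are therefore at most $Ch^{2\alpha}$.

\emph{Lower bound.} Let $N=2^l$. We define a nondecreasing function $g_N$ and a partition of $[0,1]$ into $N$ rising intervals of length $N^{-1/\beta}$ and, possibly, some gaps. If $\alpha\geq1$, let $g_N=g_0$ and take $N$ equal intervals. If $\alpha<1$, carry out $l$ steps of the Cantor construction with ratio $2^{-1/\alpha}$. Let $g_N$ increase linearly by $1/N$ on each of the $N$ remaining intervals and be constant elsewhere, with $g_N(0)=0$. For $0\leq j<l$, there are $2^j$ gaps of length at most $2^{-j/\alpha}$.

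In the second case, $g_N$ has $\alpha$-H\"older constant at most $4$. For $|x-y|\leq N^{-1/\alpha}$, this follows from the slope of $g_N$. For $2^{-(j+1)/\alpha}<|x-y|\leq2^{-j/\alpha}$ with $j<l$, the segment between $x$ and $y$ meets at most two intervals of generation $j$, so $|g_N(x)-g_N(y)|\leq2^{1-j}$. In both cases, $g_N$ increases by at most $C/N$ on each rising interval.

Map this partition onto $[1/3,1/3+h]$ and add the two outer intervals, to obtain a partition of $[0,1]$. Let $X_1$ be uniform and, given $X_1$, let $X_1'$ be uniform on the interval $I$ of the partition which contains $X_1$. For the law of $(X_1,X_1')$, we have
\[
\mathcal I_r=\sum_I|I|^{2-r}\leq2+h^{2-r}\sum_{j=0}^l2^{j\mu}\leq2+CM(N/N_0)^\mu .
\]
Let $N$ be the largest power of two not exceeding $\max(1,c'N_0)$. For small $c'$, we get $\mathcal I_r\leq M$; if $N=1$, this holds because there are only three intervals. Now put
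\[
g(x)=h^\alpha g_N\Big(\frac{x-1/3}h\Big),\qquad X_2=\big(h^{-\alpha}g(X_1'),0,\dots,0\big),
\]
and let $u$ be $h^\alpha$ times the first coordinate. By Jensen's inequality, the law of $(X_1,X_2)$ belongs to $\mathcal P_r(M)$. Moreover,
\[
n\|g-u\|^2=n\E\big[(g(X_1)-g(X_1'))^2\big]\leq Cn\cdot hN^{1-1/\beta}\cdot h^{2\alpha}N^{-2}\leq C,
\]
and $\operatorname{Var}g(X_1)\geq ch^{2\alpha}$. The lower bound follows from \eqref{eq:lecam}.

For Remark \ref{rem:sob}, take $N=1$ and $h=n^{-1/(2\alpha)}$, and replace the amplitude $h^\alpha$ by $h^{\alpha-1/2}$. Then $\int(g^{(\alpha)})^2$ and $n\|g-u\|^2$ are bounded, and the risk is at least $ch^{2\alpha-1}$.

\emph{The remaining values of $r$.} The classes $\mathcal P_r(M)$ decrease in $r$. For $r>2$, the upper bound follows from the case $r=2$, and the lower bound is the classical one for $f_2=0$ \cite[Chapter 2]{T}. For $r\leq2-\beta$, use the lower bound for $r'>2-\beta$. Its exponent tends to zero as $r'\downarrow2-\beta$.\qed

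\subsection{Proof of Theorem \ref{thm5}}
The first claim follows from Lemma \ref{lem:sp} and Corollary \ref{cor1}. For the second, we let the design and the nuisance function share random signs, as in Robins, Tchetgen Tchetgen, Li, and van der Vaart \cite{RTLV}. We do so only on a short interval, which is the sole link between the two outer parts of the design.

Let $h\leq1/3$, $\delta=h^\alpha$, $I=[1/3,1/3+h]$, and $\psi(x)=2g_0((x-1/3)/h)-1$. Let $S_-,S_0,S_+$ be the slabs of $[0,1]^q$ on which the first coordinate lies in $[0,1/5]$, $[2/5,3/5]$, and $[4/5,1]$. Let $u_0$ be a smooth function with the values $-1,0,1$ on these slabs. Choose $J\asymp\delta^{-q/\alpha_2}$ pairs of congruent cubes $U_j^+,U_j^-$, with side length of order $\delta^{1/\alpha_2}$ and total volume at least $c(q)$, whose concentric doubles are disjoint and lie in $S_0$. For $\omega\in\{-1,1\}^J$, a sum of rescaled bumps gives a function $u_\omega$ which is supported in $S_0$, equals $\pm\omega_j$ on $U_j^\pm$, and satisfies $\|\delta u_\omega\|_{\alpha_2}\leq C$.

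Let $X_1$ be uniform. If $X_1$ lies to the left or to the right of $I$, let $X_2$ be uniform on $S_-$ or $S_+$, respectively. If $X_1\in I$, let $X_2$ have the density $1+\psi(X_1)u_\omega$ with respect to the uniform distribution on the union of the cubes. These designs belong to $\mathcal B(M_0)$ for some $M_0=M_0(q)$.

Draw $\omega$ uniformly. Under the first hypothesis, $f_1=f_2=0$. Under the second, the regression function is
\[
c\delta\big(\psi(x_1)-u_0(x_2)-u_\omega(x_2)\big),
\]
and $f_1=c\delta(\psi-\int\psi)$. This $f_1$ does not depend on $\omega$, and $\|f_1\|^2$ is of order $\delta^2$. The covariates have the same law under both mixtures, and the regression function vanishes at all observations with $X_1^i\notin I$.

Group the other observations according to the pair of cubes containing $X_2^i$. Given all covariates, the $\omega_j$ are independent, so the conditional Kullback-Leibler divergence of the second mixture from the first is a sum over groups. If a group consists of a single observation $i$, then $u_\omega(X_2^i)$ has conditional mean $\psi(X_1^i)$. So $Y^i$ is a Gaussian variable with a centered random shift $\xi$ of size at most $C\delta$. Its $\chi^2$-divergence from $N(0,\sigma^2)$ is $\E e^{\xi\xi'/\sigma^2}-1\leq C\delta^4$, where $\xi'$ is an independent copy of $\xi$. By convexity, a larger group contributes at most $C\delta^2$ per observation. The expected number of observations in larger groups is at most $(nh)^2/J$. The total divergence is therefore at most
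\[
C\big(nh\,\delta^4+(nh)^2\delta^{2+q/\alpha_2}\big).
\]
This is bounded if $nh=\delta^{-2-\vartheta}$, that is, if $h=n^{-1/(2\alpha+1+\alpha\vartheta)}$. The two-point bound, applied to the two mixtures, gives $R_n^{(2)}(\mathcal B(M))\geq c\delta^2$.\qed

\appendix
\section{Proof of Lemma \ref{lem:sp}}\label{appA}
(i) Let $(A_i,B_i)_{i\leq k}$ be a $k$-splitting with $k>j$. Then the subspace contains some $g=\sum_it_i1_{A_i}\neq0$. Put $u=\sum_it_i1_{B_i}$. At each point, at most two of the terms $t_i(1_{A_i}-1_{B_i})$ are nonzero. Hence
\[
(1-\rho^2)\|g\|^2\leq\|g-u\|^2\leq2\sum_it_i^2P(A_i\triangle B_i)\leq\|g\|^2/k .
\]

(ii) A $1$-splitting $(A,B)$ satisfies $P(A\cap B)\geq P(A)/2$ and $P(B)\leq3P(A)/2$. By H\"older's inequality,
\[
\int_{A\times B}\kappa^r\,d(P_1\otimes P_2)\geq\frac{P(A\cap B)^r}{(P(A)P(B))^{r-1}}\geq\frac{P(A)^{2-r}}6 .
\]
So $N$ disjoint $1$-splittings of mass at least $m$ force $\mathcal I_r(P)\geq Nm^{2-r}/6$. The last claim follows because a $k$-splitting consists of $k$ disjoint $1$-splittings.

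(iii) Let $p\leq M$ be the density of $P$ with respect to $P_1\otimes\nu$, and let $p_2=\int p\,dP_1$. Then $\kappa=p/p_2$ and
\[
\mathcal I_2(P)=\int_{\{p_2>0\}}\int\frac{p^2}{p_2}\,dP_1\,d\nu\leq M .
\]
\qed

\section{Proof of Lemma \ref{lem:smooth}}\label{appB}
(i) For $\alpha\leq1$, this is immediate. Let $\alpha>1$, and choose a cube in $[0,1]^d$ of side length $h$ which contains $x$. On this cube, the Taylor polynomial of $g-g(x)$ at $x$ of degree $\lceil\alpha\rceil-1$ is bounded by $\osc g+Ch^\alpha\|g\|_\alpha$. Rescaling and using the equivalence of norms on polynomials of fixed degree, we get $h|\nabla g(x)|\leq C(\osc g+h^\alpha\|g\|_\alpha)$. This gives the claim.

(ii) The projection of $F$ along $z$ has $(d-1)$-dimensional volume at least $\lambda(F)/\diam F$. For $x\in F$, the segment from $x$ to $x+z$ contains an open subsegment on which $g$ lies in the interior of $I$, and at whose ends $g$ equals the two endpoints of $I$. This subsegment has length at least $h|I|^{1/\beta}$. The claim follows from Fubini's theorem.\qed

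\end{document}
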